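\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\setenumerate{label={\rm(\arabic*)}}
\usepackage{tikz-cd}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{conjecture}[equation]{Conjecture}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

\newcommand{\K}{\mathbb K}
\newcommand{\F}{\mathbb F}
\newcommand{\id}{\mathrm{id}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\Hb}{\bar H}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Map}{Map}

\title{Vanishing of cup products on sphere spaces\\
in characteristic zero and its failure in positive characteristic}
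\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $M$ be a $k$-connected Poincar\'e duality space.
We prove that, in characteristic zero, the Euler class of $M$ annihilates the positive-degree cohomology of $\Map(S^k,M)$.
For $k\ge2$, this was known when $k$ is odd and $M$ is rationally elliptic.
In characteristic $p$, we prove the vanishing below an explicit degree and show that it can fail in that degree.
We also determine exactly when a conjecture of Wakatsuki on shriek maps holds.
\end{abstract}

\section{Introduction}

In this article, we study multiplication by the Euler class on the cohomology of the sphere space $S^kM=\Map(S^k,M)$.
For $k\geq2$, we find that its behavior depends on the characteristic of the coefficient field.

Let $\K$ be a field and $M$ a Poincar\'e duality space over $\K$ of dimension $m>0$, with orientation class $\omega\in H^m(M)$ and Euler characteristic $\chi(M)$.
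Write $\ev_0\colon S^kM\to M$ for the evaluation at the base point.
The equation we are interested in is
\begin{equation}\label{eq:V}
  \chi(M)\,\ev_0^*\omega\cdot\alpha=0\in H^{|\alpha|+m}(S^kM),
  \qquad \alpha\in H^{>0}(S^kM).
\end{equation}
Menichi \cite[Theorem 1]{Men13} proved it for $k=1$ and a connected closed oriented manifold $M$, by means of the loop coproduct.
Wakatsuki extended his result as follows.

\begin{theorem}[{\cite[Theorem 1.2]{Wak19}}]\label{thm:W}
Let $M$ be a $k$-connected Poincar\'e duality space over $\K$.
Then \eqref{eq:V} holds for all $\alpha$ in each of the following cases.
\begin{enumerate}
  \item\label{it:loop} $k=1$.
  \item\label{it:ell} $\K$ has characteristic zero, $k$ is odd, and $\pi_*(M)\otimes\K$ is finite dimensional.
\end{enumerate}
\end{theorem}

His proof compares two brane coproducts.
One of them depends on an element
\[
  \gamma\in\Ext^m_{C^*(S^{k-1}M)}\bigl(C^*(M),C^*(S^{k-1}M)\bigr).
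\]
The restriction of $H(\gamma)(1)\in H^m(S^{k-1}M)$ to the constant maps has the form $\lambda_\gamma\omega$ with $\lambda_\gamma\in\K$, and the comparison gives $\lambda_\gamma\ev_0^*\omega\cdot\alpha=0$.
Thus the following conjecture would imply \eqref{eq:V} in general.

\begin{conjecture}[{\cite[Section 1]{Wak19}}]\label{conj:W}
Every $k$-connected Poincar\'e duality space $M$ over $\K$ admits an element $\gamma$ with $\lambda_\gamma=\chi(M)$.
\end{conjecture}

We know of no later improvement of Theorem \ref{thm:W}.
Our main theorem removes both the parity condition and the finiteness condition in characteristic zero, and gives a range of vanishing in positive characteristic.
Let $r$ be the least positive integer with $H^r(M)\neq0$.
Note that $r>k$ if $M$ is $k$-connected.

\begin{theorem}\label{thm:main}
Let $k\ge1$ and let $M$ be a $k$-connected Poincar\'e duality space over $\K$.
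\begin{enumerate}
  \item If $\K$ has characteristic zero, then \eqref{eq:V} holds for all $\alpha\in H^{>0}(S^kM)$.
  \item If $\K$ has characteristic $p>0$, then \eqref{eq:V} holds whenever $0<|\alpha|<p(r-k)$.
\end{enumerate}
\end{theorem}

The next result shows that a restriction on the degree is needed in positive characteristic.

\begin{theorem}\label{thm:fail}
Let $k\geq2$, let $\K=\F_p$, and let $M$ be a $k$-connected closed manifold of dimension $m>0$.
Assume one of the following.
\begin{enumerate}[label={\rm(\alph*)}]
  \item\label{it:a} For some $n>k$, there are maps $S^n\to M\to S^n$ whose composite has degree prime to $p$.
  \item\label{it:b} $m-r\leq 2p-3$.
  \item\label{it:c} $k$ is even and $H^{\mathrm{odd}}(M)=0$.
\end{enumerate}
Then $\ev_0^*\omega\cdot\alpha\neq0$ for some $\alpha\in H^{>0}(S^kM)$.
\end{theorem}

\begin{corollary}\label{cor:fail}
Let $k\geq2$.
\begin{enumerate}
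  \item If $p$ is odd, or if $p=2$ and $k\leq7$, then \eqref{eq:V} fails over $\F_p$ for some $k$-connected closed manifold.
  For $p=2$ and $k\geq8$, the same is true unless every $k$-connected closed manifold of positive dimension has even Euler characteristic.
  \item For each $k$-connected closed manifold with $m>0$ and $\chi(M)\neq0$, the equation \eqref{eq:V} fails over $\F_p$ for all but finitely many $p$.
  \item If $p$ is odd and $k<r$ are even, then \eqref{eq:V} fails for $M=S^r$ in degree $|\alpha|=p(r-k)$.
  Hence the bound in Theorem \ref{thm:main} is optimal for these $p$, $k$ and $r$.
\end{enumerate}
\end{corollary}

Finally we settle Conjecture \ref{conj:W}.
It fails in every non-trivial case which is not covered by Theorem \ref{thm:W}.
In particular, the new cases of Theorem \ref{thm:main} cannot be obtained from an element $\gamma$.

\begin{theorem}\label{thm:conj}
Let $M$ be a $k$-connected Poincar\'e duality space over $\K$ of dimension $m>0$, with $\chi(M)\neq0$ in $\K$.
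If neither \ref{it:loop} nor \ref{it:ell} of Theorem \ref{thm:W} holds, then
\[
  \Ext^m_{C^*(S^{k-1}M)}\bigl(C^*(M),C^*(S^{k-1}M)\bigr)=0.
\]
Hence an element $\gamma$ with $\lambda_\gamma=\chi(M)$ exists if and only if \ref{it:loop} or \ref{it:ell} holds.
\end{theorem}

\begin{remark}
Two questions in positive characteristic remain open.
We do not know whether the conclusion of Theorem \ref{thm:fail} holds without any of \ref{it:a}--\ref{it:c}.
We also have not determined the optimal bound in Theorem \ref{thm:main} outside the cases of Corollary \ref{cor:fail} (3).
\end{remark}

To prove Theorem \ref{thm:main}, we first extend Menichi's theorem to pullbacks of the free loop fibration.
The argument is that of Tamanoi \cite{Tam10} and Menichi \cite{Men13}, carried out with the shriek map of F\'elix and Thomas \cite{FT09}.
Suspension transports the result to one eigenspace of the power maps on $S^kM$, and the pinch map of $S^k$ spreads it over the whole cohomology.
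These eigenspaces are familiar from the Hodge decomposition \cite{BFG91,Pir00}, and the last step is modeled on the calculus of Eulerian idempotents \cite{Pat94}.
The failure in characteristic $p$ comes from $p$-th powers in $H_*(\Omega^kM)$.
When $M$ is a sphere, it can already be read off from Salvatore's computation of the homology of $S^kM$ \cite{Sal04}.

Throughout, (co)homology has coefficients in $\K$, and all spaces have the homotopy type of CW complexes and cohomology of finite type.
We put $e=\chi(M)\omega$, and we use the same letter for its pullback to any space over $M$.
We use Borel's theorem \cite[Theorem 7.11]{MM65} in the following form.
The cohomology algebra of a connected H-space is a tensor product of monogenic algebras.
The factors are exterior or polynomial, or, in characteristic $p$, truncated at a power of $p$.

Section \ref{sec:shriek} reviews the shriek map of the diagonal, and Section \ref{sec:loop} applies it to loop spaces over a base.
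Power maps and the suspension are studied in Section \ref{sec:power}.
Theorems \ref{thm:main}, \ref{thm:fail} and \ref{thm:conj} are proved in Sections \ref{sec:main}, \ref{sec:fail} and \ref{sec:conj}, respectively.

\tableofcontents

\section{Review of the shriek map of the diagonal}\label{sec:shriek}

For modules $L$ and $L'$ over a differential graded algebra $B$, the group $\Ext_B(L,L')$ is the cohomology of $\Hom_B(P,L')$, where $P\to L$ is a semifree resolution \cite[Section 6]{FHT01}.
An element $\gamma$ of this group induces a map $H(\gamma)\colon H^*(L)\to H^*(L')$.

In this section, $M$ is a $1$-connected Poincar\'e duality space of dimension $m$.
We write $A=C^*(M)$ and $B=C^*(M\times M)$, and regard $A$ as a left $B$-module through the diagonal $\Delta$.

\begin{proposition}[{\cite[Lemma 1]{FT09}, \cite[Section 6.2]{Wak19}}]\label{prop:diag}
There is an element $\Delta_!\in\Ext^m_B(A,B)$ such that $\Delta^*H(\Delta_!)(1)=e$.
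\end{proposition}

We need a self-intersection formula for the pullbacks of $\Delta_!$.
It rests on the following observation.

\begin{lemma}\label{lem:inj}
The map $\Ext^m_B(A,A)\to H^m(M)$ given by $\gamma\mapsto H(\gamma)(1)$ is injective.
\end{lemma}

\begin{proof}
Let $L$ be the cone of $\Delta^*\colon B\to A$.
In cohomology, $\Delta^*$ is surjective, and it is bijective in degrees $\leq1$.
Hence $H^{\leq0}(L)=0$.
Since $H^0(B)=\K$ and $H^1(B)=0$, the module $L$ has a semifree resolution whose generators have positive degree.
Consider a $B$-linear chain map of degree $m$ from this resolution to $A$.
A null-homotopy can be constructed by induction over the generators, because the obstructions lie in $H^{>m}(A)=0$.
So $\Ext^m_B(L,A)=0$, and we conclude by the exact sequence
\[
  \Ext^m_B(L,A)\to\Ext^m_B(A,A)\to\Ext^m_B(B,A)=H^m(M).\qedhere
\]
\end{proof}

\begin{proposition}\label{prop:self}
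Consider a pullback diagram
\[
\begin{tikzcd}
  Z' \ar[r,"\iota"] \ar[d,"q'"'] & Z \ar[d,"q"]\\
  M \ar[r,"\Delta"] & M\times M
\end{tikzcd}
\]
in which $q$ is a fibration.
Then there is a linear map $\iota_!\colon H^*(Z')\to H^{*+m}(Z)$ such that $\iota^*\iota_!\beta=\beta\cdot q'^*e$ for all $\beta$.
\end{proposition}

\begin{proof}
If $m$ is odd, then $e=0$ and we take $\iota_!=0$.
Assume that $m$ is even.
Choose a semifree resolution $\eta\colon P\to A$ over $B$, a representative $\varphi\colon P\to B$ of $\Delta_!$, and a cocycle $w\in A$ representing $e$.
By Proposition \ref{prop:diag} and Lemma \ref{lem:inj}, the $B$-linear chain maps $\Delta^*\varphi$ and $a\mapsto\eta(a)w$ from $P$ to $A$ are homotopic by a $B$-linear homotopy $h$.

By the Eilenberg--Moore theorem \cite{Smi67}, the map
\[
  \theta\colon C^*(Z)\otimes_BP\to C^*(Z'),\qquad z\otimes a\mapsto \iota^*z\cdot q'^*\eta(a)
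\]
is a quasi-isomorphism.
Using it to identify the cohomologies, we define $\iota_!$ by the chain map $z\otimes a\mapsto z\cdot q^*\varphi(a)$.
Then $\iota^*\iota_!$ is induced by $z\otimes a\mapsto \iota^*z\cdot q'^*\Delta^*\varphi(a)$.
This map is homotopic to $z\otimes a\mapsto\theta(z\otimes a)\cdot q'^*w$ by the homotopy $z\otimes a\mapsto(-1)^{|z|}\iota^*z\cdot q'^*h(a)$.
\end{proof}

\section{Loop spaces over a base}\label{sec:loop}

For a fibration $f\colon Y\to M$ and $j\geq1$, we put
\[
  S^j_YM=Y\times_MS^jM=\{(y,g)\mid f(y)=\ev_0(g)\}.
\]
This is a fibration over $Y$ with fiber $\Omega^jM$, and the constant maps give a section.
We write $\Hb^*(S^j_YM)=H^*(S^j_YM,Y)$ and identify this group with the kernel of the restriction along the section.

\begin{proposition}\label{prop:loop}
Let $M$ be a $1$-connected Poincar\'e duality space.
For any fibration $Y\to M$, we have $e\cdot\Hb^*(S^1_YM)=0$.
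\end{proposition}

\begin{proof}
Apply Proposition \ref{prop:self} to $Z=S^1_YM$ and $q(y,g)=(g(0),g(1/2))$.
The space $Z'$ consists of the triples $(y,g_1,g_2)$, where $g_1$ and $g_2$ are loops at $f(y)$, and $\iota$ concatenates the two loops.
Define $s_1,s_2\colon Z\to Z'$ by
\[
  s_1(y,g)=(y,g,\mathrm{const}),\qquad s_2(y,g)=(y,\mathrm{const},g).
\]
Both maps lie over $M$, and $\iota s_1\simeq\id\simeq \iota s_2$.
Hence, for $\beta\in H^*(Z')$ and $i=1,2$, we have
\[
  \iota_!\beta=s_i^*\iota^*\iota_!\beta=s_i^*\beta\cdot e.
\]
Given $\alpha\in\Hb^*(Z)$, let $\beta$ be its pullback along $(y,g_1,g_2)\mapsto(y,g_1)$.
Then $s_1^*\beta=\alpha$ and $s_2^*\beta=0$, and so $\alpha\cdot e=0$.
\end{proof}

\section{Power maps and the suspension}\label{sec:power}

In this section and the next, $M$ is a $k$-connected Poincar\'e duality space and $Y\to M$ is a fibration.
We denote the characteristic of $\K$ by $p$, \emph{with the convention that $p=\infty$ in characteristic zero}.

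\subsection{Eigenvalues of power maps}

For an integer $a\geq1$, take the self-map of $S^j=S^1\wedge S^{j-1}$ which is the $a$-th power on $S^1$ and the identity on $S^{j-1}$.
It induces a self-map $\psi_a$ of $S^j_YM$ over $Y$, which preserves the section.
On the fiber $\Omega^jM$, this is the $a$-th power map.

Let $1\leq j\leq k$ and $I=\tilde H^*(\Omega^jM)$.
Then $I$ is concentrated in degrees $\geq r-j$, and $I^{r-j}_{\phantom{b}}$-th powers aside, we write $I^b$ for the $b$-th power of the ideal $I$.
Since $\psi_a^*$ is an algebra map which acts as $a$ on the indecomposables, it acts as the scalar $a^b$ on $I^b/I^{b+1}$.

\begin{lemma}\label{lem:eigen}
Let $T=\sum_at_a\psi_a^*$ be a finite linear combination with $t_a\in\K$.
Every eigenvalue of $T$ on $\Hb^n(S^j_YM)$ has the form $\sum_at_aa^b$ with $1\leq b\leq n/(r-j)$.
\end{lemma}

\begin{proof}
The operator $T$ acts on the Serre spectral sequence converging to $\Hb^*(S^j_YM)$.
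The local system is pulled back from $M$ and is therefore trivial.
So $E_2=H^*(Y)\otimes I$, and $T$ acts only on the second factor.
The part of $I$ of degree at most $n$ is filtered by the ideals $I^b$ with $1\le b\leq n/(r-j)$.
The claim follows for $E_2$, hence for $E_\infty$ and for the abutment.
\end{proof}

We fix a positive integer $d$ as follows: $d=2$ if $p=\infty$, and $d$ is a primitive root modulo $p$ otherwise (so we may take $d=1$ if $p=2$).
Then
\begin{equation}\label{eq:d}
  d^b\neq d\ \text{ in }\K\qquad\text{for }2\leq b<p.
\end{equation}
Put $\psi=\psi_d^*$.
For a finite dimensional vector space $V$ on which $\psi$ acts, let $V^{(d)}$ be the generalized eigenspace for the eigenvalue $d$.
The functor $V\mapsto V^{(d)}$ is exact.

\subsection{The suspension on an eigenspace}

For $j\geq1$, write $S^{j+1}=S^j\wedge S^1$.
Evaluation in the last coordinate defines a map of pairs over $Y$,
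\begin{equation}\label{eq:eval}
  \bigl(S^1\times S^{j+1}_YM,\ {*}\times S^{j+1}_YM\cup S^1\times Y\bigr)\to\bigl(S^j_YM,Y\bigr),
\end{equation}
which commutes strictly with $\psi_d$.
It induces the suspension
\[
  \sigma\colon\Hb^{n+1}(S^j_YM)\to\Hb^n(S^{j+1}_YM).
\]
This map commutes with $\psi$ and is $H^*(Y)$-linear up to sign.
We begin with its behavior on the fibers.

\begin{lemma}\label{lem:fiber}
Let $1\leq j<k$, $X=\Omega^jM$ and $c=r-j-1$.
Then
\[
  \sigma\colon\tilde H^{n+1}(X)^{(d)}\to\tilde H^n(\Omega X)^{(d)}
\]
is surjective for $n<pc$ and injective for $n\leq pc$.
\end{lemma}

\begin{proof}
Put $H=H^*(X)$, and let $I$ be its augmentation ideal, which lies in degrees $\geq c+1$.
We first describe $H$ in degrees below $p(c+1)$.
Let $U$ be the part of $I^{(d)}$ in these degrees.
Products of $p$ or more elements of $I$ do not occur in this range.
So \eqref{eq:d} shows that $U\to I/I^2$ is bijective there, and in particular that $\psi=d$ on $U$.
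By Borel's theorem, the map $\wedge U\to H$ from the free graded commutative algebra is bijective in the same range.

The space $X$ is $1$-connected.
Consider its Eilenberg--Moore spectral sequence
\[
  E_2^{-s,t}=\Tor^H_{s,t}(\K,\K)\Longrightarrow H^{t-s}(\Omega X),
\]
on which $\psi$ acts by naturality.
We claim that $(E_2^{-s,t})^{(d)}=0$ if $s\geq2$ and $t-s<pc$.
If $s\geq p$, the group $E_2^{-s,t}$ itself is zero, since bar words of length $s$ have total degree at least $sc$.
If $2\leq s<p$, then $t<p(c+1)$, and so we may replace $H$ by $\wedge U$.
By the Koszul resolution, $\psi$ acts on $\Tor_s^{\wedge U}(\K,\K)$ as $d^s$, which differs from $d$.
This proves the claim.

The suspension is the edge homomorphism
\[
  H^{n+1}(X)\to(I/I^2)^{n+1}=E_2^{-1,n+1}\to E_\infty^{-1,n+1}\subset H^n(\Omega X).
\]
For $n\leq pc$ we have $n+1<p(c+1)$, so the first arrow is bijective on the $d$-eigenspaces.
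The differentials into $E^{-1,n+1}$ start in total degree $n-1<pc$ with $s\geq2$.
By the claim, the second arrow is also bijective on the $d$-eigenspaces.
For $n<pc$, the claim shows the same for the last inclusion.
\end{proof}

\begin{proposition}\label{prop:surj}
For $1\leq j<k$ and $n<p(r-j-1)$, the map
\[
  \sigma\colon\Hb^{n+1}(S^j_YM)^{(d)}\to\Hb^n(S^{j+1}_YM)^{(d)}
\]
is surjective.
\end{proposition}

\begin{proof}
The mapping cone of the cochain map induced by \eqref{eq:eval} gives a $\psi$-equivariant exact sequence
\[
  \Hb^{n+1}(S^j_YM)\xrightarrow{\sigma}\Hb^n(S^{j+1}_YM)\to D^n(Y)\to\Hb^{n+2}(S^j_YM)\xrightarrow{\sigma}\Hb^{n+1}(S^{j+1}_YM).
\]
Let $D^*$ be the corresponding group for the fibers over a point.
By Lemma \ref{lem:fiber}, we have $(D^b)^{(d)}=0$ for $b<p(r-j-1)$.
The Serre filtrations induce a filtration of the cone, whose spectral sequence is $\psi$-equivariant and has the form
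\[
  E_2^{a,b}=H^a(Y)\otimes D^b\Longrightarrow D^{a+b}(Y).
\]
Therefore $D^n(Y)^{(d)}=0$ for $n<p(r-j-1)$.
\end{proof}

\begin{corollary}\label{cor:eigen}
For $n<p(r-k)$, we have $e\cdot\Hb^n(S^k_YM)^{(d)}=0$.
\end{corollary}

\begin{proof}
We have $n+i<p(r-k+i)$ for every $i\geq0$.
So we can apply Proposition \ref{prop:surj} for $j=k-1,\dots,1$ in turn.
This shows that each $\alpha\in\Hb^n(S^k_YM)^{(d)}$ equals $\sigma^{k-1}\beta$ for some $\beta\in\Hb^{n+k-1}(S^1_YM)$.
By Proposition \ref{prop:loop}, we get $e\cdot\alpha=\pm\sigma^{k-1}(e\cdot\beta)=0$.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:main}

We prove the theorem in the following more general form.

\begin{theorem}\label{thm:relative}
For any fibration $Y\to M$ and any $n<p(r-k)$, we have
\[
  e\cdot\Hb^n(S^k_YM)=0.
\]
\end{theorem}

\begin{proof}
Put $E=S^k_YM$ and $c=r-k$.
We regard $E\times_YE$ as $S^k_EM$, with the first factor as the base.
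Thus the operator $\psi$ on its cohomology is $(\id\times\psi_d)^*$.
Choose an integer $L\geq\max\{1,\dim\Hb^n(S^k_EM)\}$, and define a polynomial
\[
  R(t)=\prod_{2\leq b\leq n/c}\left(\frac{t-d^b}{d-d^b}\right)^{L}=\sum_i\rho_it^i\in\K[t].
\]
The denominators are non-zero by \eqref{eq:d}, since $n/c<p$.
We have $R(d)=1$, and $R(d^b)=0$ for $2\leq b\leq n/c$.
By Lemma \ref{lem:eigen}, the operator $R(\psi)$ maps $\Hb^n(S^k_EM)$ into $\Hb^n(S^k_EM)^{(d)}$.

Let $\mu\colon E\times_YE\to E$ be induced by the pinch map $S^k\to S^k\vee S^k$, and let $\delta\colon E\to E\times_YE$ be the diagonal.
The restriction of $\mu$ to the section $E\subset S^k_EM$ is homotopic to the identity.
So, for $\alpha\in\Hb^n(E)$, the class $\mu^*\alpha-\pr_1^*\alpha$ belongs to $\Hb^n(S^k_EM)$.
Define
\[
  N\alpha=\delta^*R(\psi)(\mu^*\alpha-\pr_1^*\alpha).
\]
Corollary \ref{cor:eigen}, applied to the fibration $E\to M$, gives
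\begin{equation}\label{eq:eN}
  e\cdot N\alpha=0.
\end{equation}

It remains to show that $N$ is an automorphism of $\Hb^n(E)$.
The composite $\mu\circ(\id\times\psi_d^i)\circ\delta$ is induced by a pointed self-map of $S^k$ of degree $1+d^i$, while $\pr_1\circ(\id\times\psi_d^i)\circ\delta$ is the identity.
Hence
\[
  N=\sum_i\rho_i\bigl(\psi_{1+d^i}^*-\psi_1^*\bigr).
\]
By Lemma \ref{lem:eigen}, every eigenvalue of $N$ on $\Hb^n(E)$ has the form
\[
  \sum_i\rho_i\bigl((1+d^i)^b-1\bigr)=\sum_{s=1}^b\binom bsR(d^s)=b
\]
for some $1\leq b\leq n/c<p$.
All of these are non-zero in $\K$.
Thus $N$ is bijective, and \eqref{eq:eN} proves the theorem.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
For $n>0$, we have $H^n(S^kM)=\ev_0^*H^n(M)\oplus\Hb^n(S^kM)$.
The class $e$ annihilates the first summand because $H^{n+m}(M)=0$.
For $n<p(r-k)$, it annihilates the second by Theorem \ref{thm:relative} with $Y=M$.
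\end{proof}

\begin{remark}
Assume that $\K$ has characteristic zero.
For $Y=\Map(T,M)$ we have $\Map(T\vee S^j,M)=S^j_YM$.
So, by induction, $e$ annihilates $H^{>0}(\Map(T,M))$ for every finite wedge $T$ of spheres of dimensions between $1$ and $k$.
For manifolds, the case of a wedge of circles is in \cite[Section 13]{Men13}.
\end{remark}

\begin{remark}
The connectivity assumption in Theorem \ref{thm:main} (1) cannot be lowered by one.
Let $k$ be even and $M=S^k$.
The trivial component of $\Omega^kS^k$ has the rational cohomology of $S^{k-1}$, and the evaluation fibration of the trivial component of $S^kM$ has a section.
So its Serre spectral sequence collapses, and \eqref{eq:V} fails for a class of degree $k-1$.
\end{remark}

\section{Non-vanishing in positive characteristic}\label{sec:fail}

In this section, $\K=\F_p$, $k\geq2$, and $M$ is a $k$-connected closed manifold of dimension $m>0$.

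\subsection{A criterion for non-vanishing}

We use the following extension of a theorem of Cohen, Jones and Yan on free loop spaces.

\begin{theorem}[{\cite[Section 1]{Mei11}}]\label{thm:Meier}
The homology Serre spectral sequence of $\Omega^kM\to S^kM\to M$ is multiplicative after the filtration degree is shifted by $m$.
The product on $E^2=H_{*+m}(M)\otimes H_*(\Omega^kM)$ is the tensor product of the intersection product and the Pontryagin product.
\end{theorem}

Let $\ell$ be the number of integers $s>0$ with $H^s(M)\neq0$.

\begin{proposition}\label{prop:crit}
Let $g\colon M\to W$ be a pointed map to an infinite loop space, and let $y\in H_n(\Omega^kM)$ with $n>0$.
Assume that $n$ is even or $p=2$, and that $(\Omega^kg)_*y$ is not nilpotent in $H_*(\Omega^kW)$.
Then $\ev_0^*\omega\cdot\alpha\neq0$ for some class $\alpha\in H^*(S^kM)$ of degree $p^\ell n$.
\end{proposition}

\begin{proof}
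Since $k\geq2$, the spectral sequence of Theorem \ref{thm:Meier} consists of graded commutative algebras.
If a power $z$ of $[M]\otimes y$ survives to $E^s$, then $d^s(z^p)=pz^{p-1}d^sz=0$.
Moreover $d^sz$ can be non-zero only if $H_{m-s}(M)\cong H^s(M)$ is non-zero, which happens for $\ell$ values of $s$.
Hence $[M]\otimes y^{p^\ell}$ is a permanent cycle.
Let $\zeta\in H_{m+p^\ell n}(S^kM)$ represent it.

Choose $a\in H^{p^\ell n}(\Omega^kW)$ which pairs non-trivially with $(\Omega^kg)_*y^{p^\ell}$.
Since $W$ is a loop space, the inclusion $\Omega^kW\to S^kW$ has a homotopy retraction.
Let $\alpha$ be the pullback of $a$ along $S^kM\to S^kW\to\Omega^kW$.
Its restriction to $\Omega^kM$ is $(\Omega^kg)^*a$.
So $\ev_0^*\omega\cdot\alpha$ has Serre filtration $m$ and is represented by $\omega\otimes(\Omega^kg)^*a$.
The pairing of the homology and cohomology spectral sequences gives
\[
  \langle\ev_0^*\omega\cdot\alpha,\zeta\rangle=\pm\langle a,(\Omega^kg)_*y^{p^\ell}\rangle\neq0.\qedhere
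\]
\end{proof}

\subsection{Proof of Theorem \ref{thm:fail} and Corollary \ref{cor:fail}}

Write $Q=\Omega^\infty\Sigma^\infty$.
We recall three facts.

First, let $Z$ be a connected space and $z\in H_c(Z)$ a non-zero class with $c>0$.
Then $H_*(QZ)$ is a free graded commutative algebra (a polynomial algebra if $p=2$), and $z$ can be taken as one of its generators.
If $p$ and $c$ are odd, so can the even-degree class $\beta Q^{(c+1)/2}z$ \cite[I, Section 4]{CLM76}.

Second, for $p$ and $c$ odd, there is an operation $\xi_1\colon H_c\to H_{pc+p-1}$ on double loop spaces.
It is natural for double loop maps and agrees with $Q^{(c+1)/2}$ on infinite loop spaces \cite[III, Section 1]{CLM76}.

Third, let $c>0$ be even and $G=\prod_{j\geq1}K(\F_p,jc)$, with fundamental classes $a_j$.
By a theorem of Segal \cite{Seg75}, $G$ has an infinite loop structure for which the coproduct of $a=1+a_1+a_2+\cdots$ is $a\otimes a$.

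\begin{proof}[Proof of Theorem \ref{thm:fail}]
In each case we verify the assumptions of Proposition \ref{prop:crit}.

Assume \ref{it:a}.
Put $c=n-k$ and $Z=S^c$, and let $g$ be the composite $M\to S^n\to QS^n$.
The adjoint of $S^n\to M$ defines a class $x\in H_c(\Omega^kM)$ whose image in $H_c(QZ)$ is non-zero.
Take $y=x$ if $c$ is even or $p=2$, and $y=\beta\xi_1x$ otherwise.
By the first two facts, the image of $y$ in $H_*(QZ)$ is not nilpotent.

For the other two cases, put $c=r-k$ and choose a non-zero class $u\in H^r(M)$.
The homology suspension $H_c(\Omega^kM)\to H_r(M)$ is bijective in this lowest degree.
So there is $x\in H_c(\Omega^kM)$ whose suspension pairs non-trivially with $u$.
If $u$ lifts to a map $g\colon M\to W$ along a map $W\to K(\F_p,r)$, then $(\Omega^kg)_*x\neq0$.

Assume \ref{it:b}.
Let $Z=S^c\cup_pe^{c+1}$ and $W=Q\Sigma^kZ$.
The lowest homotopy group of $W$ is $\pi_r(W)=\F_p$, and $\pi_{r+i}(W)=0$ for $0<i<2p-3$.
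The obstructions to lifting $u$ to $W$ therefore lie in degrees $\geq r+2p-2>m$, and they vanish.
We choose $y$ from $x$ as in the case \ref{it:a}.

Assume \ref{it:c}.
Then $c$ is even.
Let $W$ be the $k$-connected $k$-fold delooping of Segal's space $G$.
Its non-zero homotopy groups are copies of $\F_p$ in the even degrees $jc+k$, the lowest degree being $r$.
Since $H^{\mathrm{odd}}(M)=0$, the class $u$ lifts to $W$.
Put $x'=(\Omega^kg)_*x\in H_c(G)$.
The formula for the coproduct of $a$ gives $\langle a_j,x'^j\rangle=\langle a_1,x'\rangle^j\neq0$ for all $j$.
So we can take $y=x$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:fail}]
(1) For odd $p$, apply the case \ref{it:a} to an even-dimensional sphere.
For $p=2$, let $M_0$ be a $k$-connected closed manifold of dimension $2n>0$ with odd Euler characteristic.
Then $H^n(M_0)\neq0$, and so $n>k$.
The manifold $M=M_0\,\#\,(S^n\times S^n)$ is $k$-connected, has odd Euler characteristic, and satisfies \ref{it:a}.
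For $k\leq7$, we can take the octonionic projective plane as $M_0$.

(2) Apply the case \ref{it:b} to the primes $p\geq m$ which do not divide $\chi(M)$.

(3) For $M=S^r$ we have $\chi(M)=2$ and $\ell=1$, and the class $y$ in the case \ref{it:a} has degree $r-k$.
So Proposition \ref{prop:crit} gives a class $\alpha$ of degree $p(r-k)$.
\end{proof}

\section{Non-existence of shriek maps}\label{sec:conj}

In this section, $k\geq2$ and $M$ is a $k$-connected Poincar\'e duality space of dimension $m>0$.
We write
\[
  X=\Omega^{k-1}M,\qquad A=C^*(M),\qquad B=C^*(S^{k-1}M),
\]
and regard $A$ as a $B$-module through the constant maps.
The spaces $X$ and $S^{k-1}M$ are $1$-connected.

\subsection{Reduction to the fiber}

\begin{proposition}\label{prop:reduce}
If $\Ext_{H^*(X)}(\K,H^*(X))$ is zero in total degrees $0,\dots,m$, then $\Ext^m_B(A,B)=0$.
\end{proposition}

\begin{proof}
Since $M$ is $1$-connected, truncation gives a finite filtration of $A$ in the derived category of $A$-modules.
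Its layers are the trivial modules $H^i(M)$, placed in degree $i$, for $0\leq i\leq m$.
Extend scalars along $\ev_0^*\colon A\to B$.
By the Eilenberg--Moore theorem, we obtain a finite filtration of the $B$-module $B$ with layers $H^i(M)\otimes C^*(X)$.
So it suffices to show that $\Ext^n_B(A,C^*(X))=0$ for $0\leq n\leq m$.

The homotopy pullback of $X\to S^{k-1}M\leftarrow M$ is the homotopy fiber of $\id_M$, which is contractible.
Hence $C^*(X)\otimes^{\mathbb L}_BA\simeq\K$, again by the Eilenberg--Moore theorem, and
\[
  \Ext_B(A,C^*(X))\cong\Ext_{C^*(X)}(\K,C^*(X)).
\]
An Eilenberg--Moore resolution of $\K$ gives a complete filtration of the complex which computes the right-hand side.
Its $E_2$-term is $\Ext_{H^*(X)}(\K,H^*(X))$.
By completeness, the cohomology is zero in every total degree in which the $E_2$-term is zero.
\end{proof}

For a monogenic algebra $H$ on a generator $x$, the group $\Ext_H(\K,H)$ is one-dimensional.
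If $H$ is polynomial, it lies in homological degree $1$ and internal degree $-|x|$.
If $H$ is finite dimensional, it is the socle of $H$, in homological degree $0$.

\begin{lemma}\label{lem:infinite}
If the algebra $H=H^*(X)$ is not finitely generated, then $\Ext_H(\K,H)=0$.
\end{lemma}

\begin{proof}
By Borel's theorem, $H=\bigotimes_{i\geq1}H_i$ with infinitely many non-trivial monogenic factors.
Let $P_i$ be the minimal free resolution of $\K$ over $H_i$.
We write $H_{\leq n}$, $H_{>n}$ and $P_{\leq n}$ for the partial tensor products.
The complex computing $\Ext_H(\K,H)$ is the limit of the tower of complexes $\Hom_{H_{\leq n}}(P_{\leq n},H)$, whose maps are surjective.
The $n$-th complex has cohomology
\[
  \Bigl(\bigotimes_{i\leq n}\Ext_{H_i}(\K,H_i)\Bigr)\otimes H_{>n}.
\]
This is concentrated in homological degree $s_n$, the number of polynomial factors of $H_{\leq n}$.
It lies in internal degrees $\geq t_n$, where $t_n$ is the sum of the socle degrees of the finite dimensional factors of $H_{\le n}$ minus the sum of the degrees of its polynomial generators.
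Either $s_n\to\infty$, or $s_n$ is eventually constant and $t_n\to\infty$.
So, in each bidegree, the tower of cohomology groups is eventually zero.
The Milnor exact sequence completes the proof.
\end{proof}

\begin{lemma}\label{lem:notfg}
If $\K$ has characteristic $p>0$, then $H^*(X)$ is not finitely generated.
\end{lemma}

\begin{proof}
We may assume $\K=\F_p$.
We use two known results on a $1$-connected space $Z$.
\begin{enumerate}[label={\rm(\roman*)}]
  \item If $H^*(Z)$ is a locally finite module over the Steenrod algebra, then so is $H^*(\Omega Z)$.
  Indeed, the Eilenberg--Moore filtration of $H^*(\Omega Z)$ consists of submodules, and its $s$-th quotient is a shifted subquotient of $\tilde H^*(Z)^{\otimes s}$ \cite{Rec70}.
  Locally finite unstable modules are closed under extensions; see \cite{Sch94}.
  \item If $H^*(\Omega Z)$ is finite dimensional, then $H^*(Z)$ is a finitely generated algebra.
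  This is \cite[Theorem 2.4]{DW94}, applied to the $p$-completion of $Z$.
\end{enumerate}
Put $Z=\Omega^{k-2}M$, so that $X=\Omega Z$.
By (i), both $H^*(Z)$ and $H^*(X)$ are locally finite.
Since the $p$-th power is a Steenrod operation, all their elements of positive degree are nilpotent.

Suppose that $H^*(X)$ is finitely generated.
Then it is finite dimensional.
By (ii), $H^*(Z)$ is finitely generated, and hence also finite dimensional.
Both have non-zero classes of positive degree, as $H^r(M)\neq0$.
So the product of their top classes survives in the Serre spectral sequence of the path fibration of $Z$.
This is a contradiction.
\end{proof}

\subsection{Proof of Theorem \ref{thm:conj}}

\begin{proof}
Assume that neither \ref{it:loop} nor \ref{it:ell} holds, so that $k\geq2$.
If the characteristic is positive, then $H^*(X)$ is not finitely generated by Lemma \ref{lem:notfg}.
The same is true if the characteristic is zero and $\pi_*(M)\otimes\K$ is infinite dimensional, since $H^*(X)$ is then free on the dual of $\pi_*(X)\otimes\K$.
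In both cases, Lemma \ref{lem:infinite} and Proposition \ref{prop:reduce} give $\Ext^m_B(A,B)=0$.

In the remaining case, the characteristic is zero, $k$ is even, and $M$ is rationally elliptic with $\chi(M)\neq0$.
By \cite[Section 32]{FHT01}, the space $\pi_*(M)\otimes\K$ has a basis consisting of $q$ elements of even degrees $a_1,\dots,a_q$ and $q$ elements of odd degrees $b_1,\dots,b_q$, and
\[
  m=\sum_ib_i-\sum_i(a_i-1),\qquad m\geq\sum_ia_i.
\]
As $q\geq1$ and $a_i>k\geq2$, we have $m>2q$.
The algebra $H^*(X)$ has exterior generators of degrees $a_i-k+1$ and polynomial generators of degrees $b_i-k+1$.
So $\Ext_{H^*(X)}(\K,H^*(X))$ is concentrated in total degree
\[
  \sum_i(a_i-k+1)-\sum_i(b_i-k)=2q-m<0.
\]
Proposition \ref{prop:reduce} again gives $\Ext^m_B(A,B)=0$.

Thus $\lambda_\gamma=0\neq\chi(M)$ for the only element $\gamma=0$.
Conversely, if \ref{it:loop} or \ref{it:ell} holds, an element $\gamma$ with $\lambda_\gamma=\chi(M)$ is constructed in \cite[Sections 6 and 7]{Wak19}.
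\end{proof}

\begin{thebibliography}{CLM76}

\bibitem[BFG91]{BFG91}
D.~Burghelea, Z.~Fiedorowicz, and W.~Gajda.
Adams operations in Hochschild and cyclic homology of de Rham algebra and free loop spaces.
\emph{K-Theory}, 4:269--287, 1991.

\bibitem[CLM76]{CLM76}
F.~R. Cohen, T.~J. Lada, and J.~P. May.
\emph{The homology of iterated loop spaces}.
Lecture Notes in Mathematics 533. Springer, 1976.

\bibitem[DW94]{DW94}
W.~G. Dwyer and C.~W. Wilkerson.
Homotopy fixed-point methods for Lie groups and finite loop spaces.
\emph{Ann. of Math.}, 139:395--442, 1994.

\bibitem[FHT01]{FHT01}
Y.~F\'elix, S.~Halperin, and J.-C. Thomas.
\emph{Rational homotopy theory}.
Graduate Texts in Mathematics 205. Springer, 2001.

\bibitem[FT09]{FT09}
Y.~F\'elix and J.-C. Thomas.
String topology on Gorenstein spaces.
\emph{Math. Ann.}, 345:417--452, 2009.

\bibitem[Mei11]{Mei11}
L.~Meier.
Spectral sequences in string topology.
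\emph{Algebr. Geom. Topol.}, 11:2829--2860, 2011.

\bibitem[Men13]{Men13}
L.~Menichi.
String topology, Euler class and TNCZ free loop fibrations, 2013, arXiv:1308.6684.

\bibitem[MM65]{MM65}
J.~W. Milnor and J.~C. Moore.
On the structure of Hopf algebras.
\emph{Ann. of Math.}, 81:211--264, 1965.

\bibitem[Pat94]{Pat94}
F.~Patras.
L'alg\`ebre des descentes d'une big\`ebre gradu\'ee.
\emph{J. Algebra}, 170:547--566, 1994.

\bibitem[Pir00]{Pir00}
T.~Pirashvili.
Hodge decomposition for higher order Hochschild homology.
\emph{Ann. Sci. \'Ecole Norm. Sup.}, 33:151--179, 2000.

\bibitem[Rec70]{Rec70}
D.~L. Rector.
Steenrod operations in the Eilenberg--Moore spectral sequence.
\emph{Comment. Math. Helv.}, 45:540--552, 1970.

\bibitem[Sal04]{Sal04}
P.~Salvatore.
Configuration spaces on the sphere and higher loop spaces.
\emph{Math. Z.}, 248:527--540, 2004.

\bibitem[Sch94]{Sch94}
L.~Schwartz.
\emph{Unstable modules over the Steenrod algebra and Sullivan's fixed point set conjecture}.
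University of Chicago Press, 1994.

\bibitem[Seg75]{Seg75}
G.~Segal.
The multiplicative group of classical cohomology.
\emph{Quart. J. Math. Oxford}, 26:289--293, 1975.

\bibitem[Smi67]{Smi67}
L.~Smith.
Homological algebra and the Eilenberg--Moore spectral sequence.
\emph{Trans. Amer. Math. Soc.}, 129:58--93, 1967.

\bibitem[Tam10]{Tam10}
H.~Tamanoi.
Loop coproducts in string topology and triviality of higher genus TQFT operations.
\emph{J. Pure Appl. Algebra}, 214:605--615, 2010.

\bibitem[Wak19]{Wak19}
S.~Wakatsuki.
New construction of the brane coproduct and vanishing of cup products on sphere spaces, 2019, arXiv:1905.00644.

\end{thebibliography}

\end{document}
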